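\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alst}{\alpha_{\mathrm{st}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Aperiodic Reeb traps of maximal size]{Aperiodic Reeb traps of maximal size\\ and with prescribed dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiges, R\"ottgen and Zehmisch found contact forms on $\R^{2n+1}$, $n\ge2$, standard outside a compact set, with trapped Reeb orbits but no periodic ones. We show that such a form can have all of the following properties at once. The orbits that come from infinity and get trapped form a set of full Hausdorff dimension. The bounded orbits fill an arbitrarily large proportion of a cylinder outside which the form is standard. The flow has positive entropy. The form is arbitrarily H\"older close to the standard one. We also characterise the dynamical systems that occur, in large dimension, as the set of all bounded orbits, and we show that every subshift occurs in $\R^5$. Finally, we construct a Riemannian metric on $\R^3$, Euclidean outside a compact set, with bounded geodesics but no closed ones.
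\end{abstract}

\maketitle

\section{Introduction}

Write points of $\R^{2n+1}$ as $(w,z)$ with $w=(x_1,y_1,\dots,x_n,y_n)$, and put
\[
\lambda=\tfrac12\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j),\qquad \omega=d\lambda,\qquad \alst=dz+\lambda .
\]
Call a smooth function $H\colon\R^{2n+1}\to(0,\infty)$ \emph{admissible} if $H-1$ has compact support. The forms $\alpha_H=\alst/H$ are exactly the contact forms that define the standard contact structure and equal $\alst$ outside a compact set. Let $R_H$ be the Reeb vector field of $\alpha_H$. We call $H$ \emph{aperiodic} if $R_H$ has no periodic orbit. We consider three sets of trapped orbits.
\begin{itemize}
\item $K(H)$ is the union of all orbits that are bounded in both time directions.
\item $W^+(H)$ is the union of the orbits that are bounded in forward time and satisfy $z\to-\infty$ in backward time.
\item $W^-(H)$ is the union of the orbits that are bounded in backward time and satisfy $z\to+\infty$ in forward time.
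\end{itemize}
Since $R_H=\partial_z$ outside $\supp(H-1)$, the set $K(H)$ is the maximal invariant subset of any cylinder $\{|w|\le a,\ |z|\le b\}$ containing this support. In particular it is compact.

\subsection*{Previous results}
Eliashberg and Hofer \cite{EH} proved that for $n=1$ an aperiodic $H$ has no trapped orbits. Hofer conjectured the same in higher dimensions. Geiges, R\"ottgen and Zehmisch \cite{GRZ} disproved this: for each $n\ge2$ they found an aperiodic $H$ with $K(H)\neq\emptyset$ and $W^\pm(H)\ne\emptyset$. Their $K(H)$ is an $n$-torus with a linear flow, and the orbits they exhibit in $W^\pm(H)$ form sets of dimension $n+1$.

The strongest extension known to me is due to Arai, Inaba and Kano \cite{AIK}. Take a vector field $X$ on the Clifford torus $T^n\subset\R^{2n}$ with $\sum d\theta_j(X)>0$. They realise any compact invariant set of $X$, up to a time change, as $K(H)$. For $n\ge3$ this gives Denjoy-type minimal sets. In all these examples $K(H)$ lies in a submanifold of codimension $n+1$. For $n=2$ it lies in a $2$-torus and the flow on it has zero entropy.

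In a related direction, Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} embedded geodesible flows on closed manifolds as invariant submanifolds of Reeb flows on spheres. Their theorem does not control the other orbits.

\subsection*{New results}
The main theorem shows that aperiodicity is compatible with trapped sets of the largest possible size. Let $Q=\{|w|<1,\ |z|<1\}$. We write $\vol$ for Lebesgue measure and $\dim_{\mathrm H}$ for Hausdorff dimension.

\begin{main}\label{A}
Let $n\ge2$, $0<\gamma<1$ and $\varepsilon>0$. There is an aperiodic admissible $H$ with $\supp(H-1)\subset Q$ that has all of the following properties.
\begin{enumerate}
\item[(a)] $\dim_{\mathrm H}W^+(H)=\dim_{\mathrm H}W^-(H)=2n+1$.
\item[(b)] $\vol(\Int K(H))>(1-\varepsilon)\vol(Q)$.
\item[(c)] The flow on $K(H)$ has positive topological entropy. If $n\geq 3$, it has positive metric entropy with respect to the normalised restriction of the volume $\alpha_H\wedge(d\alpha_H)^n$ to $K(H)$.
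\item[(d)] $\|H-1\|_{C^{0,\gamma}}<\varepsilon$.
\end{enumerate}
\end{main}

The condition $n\ge2$ is necessary by \cite{EH}. The next proposition shows that one cannot ask for positive measure in (a), for $\varepsilon=0$ in (b), or for $\gamma=1$ in (d), even if periodic orbits are allowed. I do not know whether the second assertion of (c) can hold for $n=2$.

\begin{prop}\label{sharp}
Let $H$ be admissible with $\supp(H-1)\subset Q$. Then $W^\pm(H)$ have measure zero and $\vol K(H)<\vol Q$. If $|H-1|+\frac12|\nabla H|<1$ everywhere, then no orbit is bounded in either time direction.
\end{prop}

Next we prescribe the dynamics on $K(H)$. A \emph{star-shaped hypersurface} is a set $\Sigma=\{t=1\}$, where $t\colon\R^{2n}\setminus0\to(0,\infty)$ is smooth and $t(cw)=c^2t(w)$ for $c>0$. It carries the contact form $\lambda|_\Sigma$. Every Reeb flow on the standard contact sphere $S^{2n-1}$ arises in this way.

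\begin{main}\label{B}
Let $\Sigma\subset\R^{2n}$ be star-shaped with Reeb vector field $V$, and let $\Lambda\subset\Sigma$ be any non-empty compact invariant set. There is an admissible $H$ such that
\[
K(H)=\Lambda\times\{0\},\qquad R_H=V\ \text{ on }K(H),\qquad W^\pm(H)\neq\emptyset .
\]
Given $\gamma<1$, the function $H-1$ can be taken arbitrarily $C^{0,\gamma}$-small and supported arbitrarily close to $\Lambda\times\{0\}$.
\end{main}

This $H$ is aperiodic exactly when $\Lambda$ contains no periodic orbit. Theorem~\ref{B} contains the theorem of \cite{AIK} in the same dimension; see the end of Section~\ref{sec:real}.

\begin{main}\label{Cthm}
\textup{(i)} For every $n\ge2$ and every non-empty two-sided subshift over a finite alphabet, there is an admissible $H$ on $\R^{2n+1}$ such that the flow on $K(H)$ is conjugate to a time change of the suspension of the subshift.

\textup{(ii)} Let $X$ be a vector field on an $m$-manifold $M$, and let $\Lambda$ be a non-empty compact invariant set. Say that $\Lambda$ is \emph{realised in $\R^{2n+1}$} if there are an admissible $H$ and an embedding $\iota$ of a neighbourhood of $\Lambda$ into $\R^{2n+1}$ such that $\iota(\Lambda)=K(H)$ and $d\iota(X)=R_H\circ\iota$ on $\Lambda$. The following are equivalent:
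\begin{enumerate}
\item $\Lambda$ is realised in $\R^{2n+1}$ for some $n$;
\item $\Lambda$ is realised in $\R^{2n+1}$ for every $n\ge2m+1$;
\item there is a $1$-form $\mu$ near $\Lambda$ with $\mu(X)=1$ and $i_Xd\mu=0$ at all points of $\Lambda$.
\end{enumerate}
\end{main}

By (i), the bounded orbits in $\R^5$ can form a single Denjoy minimal set (take a Sturmian subshift). This dimension is not covered by \cite{AIK}. They can also form a single minimal set of positive entropy (take a subshift from \cite{HK}). For $n\ge3$, part (i) could also be deduced from \cite{AIK}, but for $n=2$ it cannot.

By (ii), the flow of any vector field $Y$ on a closed manifold $M_0$ is a factor of the flow on $K(H)$ for some aperiodic $H$. Indeed, take $X=Y+\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$ on $M_0\times T^2$ and $\mu=d\theta_1$.

There is also a Riemannian version of the problem. Bangert and R\"ottgen constructed metrics on $\R^k$, $k\ge4$, Euclidean outside a compact set, with bounded geodesics but no closed ones; see \cite{BR} and the introduction of \cite{GRZ}. Our method lowers the dimension to three.

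\begin{main}\label{D}
There is a smooth Riemannian metric on $\R^3$, Euclidean outside a compact set, that has bounded non-constant geodesics $\R\to\R^3$ but no closed geodesic.
\end{main}

\subsection*{Method}
As in \cite{GRZ}, we arrange that $z$ is non-decreasing along orbits. As in \cite{AIK}, and in the plugs of Wilson and Schweitzer, a cut-off function singles out an aperiodic part of an auxiliary flow. There are two main new ingredients. The first is the model trap \eqref{model}, which works for any Reeb flow on the sphere and can stop $z$ on a set with interior. The second is Proposition~\ref{plane}. It gives an area-preserving map with a compact, aperiodic, forward invariant set whose non-invariant part has full dimension.

We use the following classical facts.
\begin{enumerate}
\item[(F1)] Every compactly supported area-preserving diffeomorphism of $\R^2$ is the time-one map of a compactly supported Hamiltonian that is $1$-periodic in time. This follows from \cite{Sm59} and Moser's argument \cite{Mo}.
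\item[(F2)] For each $k\geq1$, some such diffeomorphism has a compact invariant set on which it is conjugate to the full shift on $2^k$ symbols. Take the $k$-th power of an area-preserving Smale horseshoe \cite{Sm67}.
\item[(F3)] Some such diffeomorphism has positive entropy with respect to area on a disc containing its support. Take Katok's Bernoulli diffeomorphism of the disc \cite{Ka}, which is infinitely tangent to the identity at the boundary, and extend it by the identity.
\item[(F4)] Abramov's formula \cite{Ab}: the metric entropy of a special flow is the entropy of its base divided by the mean of the roof function.
\end{enumerate}

\section{The model trap}\label{sec:model}

Let $Z=\frac12\sum(x_j\partial_{x_j}+y_j\partial_{y_j})$, so that $i_Z\omega=\lambda$ and $\alst(Z)=0$. The equations defining $R_H$ are equivalent to
\begin{equation}\label{reeb}
\alst(R_H)=H,\qquad i_{R_H}\omega=H_z\,\alst-dH .
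\end{equation}
Evaluating the second equation on $Z$ gives $\lambda(R_H)=dH(Z)$. Hence
\begin{equation}\label{dz}
dz(R_H)=H-dH(Z).
\end{equation}

Let $\Sigma=\{t=1\}$ be star-shaped, let $\beta=\lambda|_\Sigma$, and let $V$ be the Reeb vector field of $\beta$, with flow $\varphi^s$. Identify $\Sigma\times(0,\infty)$ with $\R^{2n}\setminus0$ by $(q,t)\mapsto\sqrt t\,q$, and regard $V$ as a vector field on this product. Then
\[
\lambda=t\beta,\qquad Z=t\partial_t,\qquad \lambda(V)=t,\qquad i_V\omega=-dt .
\]
By \eqref{reeb}, at any point where $dH=c\,dt$ for some number $c$ we have
\begin{equation}\label{jet}
R_H=cV+(H-ct)\partial_z .
\end{equation}

The model depends on two choices.
\begin{itemize}
\item A \emph{profile}: a smooth function $F\colon(0,\infty)\to(0,\infty)$ with $F'\ge0$ and $F(t)=t$ outside a compact set. We put $I=\{F'=0\}$.
\item A \emph{cut-off}: a compactly supported smooth function $\chi\colon\Sigma\times\R\to[0,1]$ with $\chi^{-1}(1)=P\times J$. Here $P\subset\Sigma$ is compact, and $J$ is a compact interval or a point.
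\end{itemize}
Cut-offs exist for all $P$ and $J$, with support in any given neighbourhood of $P\times J$. To get one, multiply a bump function by $e^{-f}$, where $f\ge0$ is smooth with zero set $P\times J$. Define
\begin{equation}\label{model}
H(q,t,z)=1-\chi(q,z)+\chi(q,z)\,\frac{t}{F(t)},
\end{equation}
and $H=1$ on the $z$-axis. This function is admissible.

\begin{lem}\label{trap}
We have $dz(R_H)\ge0$, with equality exactly on $\Gamma=P\times I\times J$. On $\Gamma$ we have $R_H=V/F(t)$. Consequently:
\begin{enumerate}
\item[(i)] if $P$ is invariant (or forward invariant) under $\varphi^s$, then $\Gamma$ is invariant (or forward invariant) under the flow of $R_H$;
\item[(ii)] if $P$ contains no periodic orbit of $V$, then $H$ is aperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dz},
\[
dz(R_H)=(1-\chi)+\chi\,\frac{t^2F'(t)}{F(t)^2}.
\]
This proves the first assertion. On $\Gamma$ the function $\chi$ attains its maximum, so $d\chi=0$, and also $F'=0$. Thus $H=t/F$ and $dH=dt/F$ there, and \eqref{jet} gives $R_H=V/F$.

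For $(q,t,z)\in\Gamma$, the curve $s\mapsto(\varphi^{s/F(t)}(q),t,z)$ is therefore an orbit of $R_H$ as long as its first component stays in $P$. This gives (i). Along a periodic orbit the monotone function $z$ is constant. Such an orbit thus lies in $\Gamma$ and projects to a periodic orbit of $V$ in $P$. This gives (ii).
\end{proof}

\begin{lem}\label{small}
Fix $\Sigma$, $\chi$, numbers $0<a<b$, and $\gamma,\eta\in(0,1)$. There are profiles, equal to the identity outside $[a,b]$, that make $\|H-1\|_{C^{0,\gamma}}$ arbitrarily small and are of either of the following types.
\begin{enumerate}
\item[(1)] $I$ is a finite union of non-degenerate intervals of total length $(1-\eta)(b-a)$.
\item[(2)] $I=\{t_0\}$ and $F(t_0)=t_0$, for a given $t_0\in(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $m\colon[0,1]\to[0,\infty)$ that equals $1$ near the end points, is symmetric about $\frac12$, and has integral $1$. Let its zero set be an interval of length $1-\eta$ in case (1), and $\{\frac12\}$ in case (2). On an interval $[c,c+\ell]$ we may replace the identity function by
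\[
F(t)=c+\ell\int_0^{(t-c)/\ell}m(s)\,ds .
\]
In case (1), do this on every interval of a subdivision of $[a,b]$ into intervals of equal length $\ell$. In case (2), do it on one interval centred at $t_0$.

In both cases $|F(t)-t|\le\ell$ and $0\le F'\le\max m$. So as $\ell\to0$, the function $u=H-1$ tends to $0$ uniformly, while its gradient stays bounded. Its $\gamma$-H\"older seminorm is at most $(2\|u\|_\infty)^{1-\gamma}\|\nabla u\|_\infty^{\gamma}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Use \eqref{model} with $P=\Lambda$, $J=\{0\}$ and a profile of type (2) with $t_0=1$. The claims about the support and the norm follow from the choice of $\chi$ and Lemma~\ref{small}. By Lemma~\ref{trap}, the set $\Gamma=\Lambda\times\{0\}\subset\R^{2n}\times\R$ is invariant and $R_H=V$ on it.

Consider any bounded orbit. Since $z$ is monotone along it, $z$ is constant on its $\alpha$-limit set and on its $\omega$-limit set. These sets are non-empty and invariant, so they lie in $\Gamma\subset\{z=0\}$. Hence $z\equiv0$ along the orbit, and the orbit lies in $\Gamma$. Thus $K(H)=\Gamma$.

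On $\{t=1\}$ we have $H=1$ and $dH=\chi\,dt$. By \eqref{jet}, $R_H=\chi V+(1-\chi)\partial_z$ there. So $\Lambda\times\R$ is invariant. An orbit in this set that starts below $\supp(H-1)$ cannot cross the invariant set $\Lambda\times\{0\}$, and hence lies in $W^+(H)$. In the same way $W^-(H)\ne\emptyset$.
\end{proof}

\section{Prescribing the dynamics}\label{sec:real}

The following suspension construction is well known.

\begin{lem}\label{susp}
Let $n\geq2$. Let $f$ be the time-one map of a compactly supported Hamiltonian $G_\theta$, $\theta\in\R/\Z$, on $\R^{2n-2}$. Let $B$ be a closed ball about $0$ whose interior contains the supports of all $G_\theta$. Then the mapping torus
\[
B\times[0,1]/(u,1)\sim(f(u),0)
\]
embeds smoothly in a star-shaped hypersurface $\Sigma\subset\R^{2n}$, in such a way that the suspension vector field is a positive function times $V$.
\end{lem}

\begin{proof}
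Our convention is $i_{X_\theta}\omega=-dG_\theta$. Write points of $\R^{2n-2}\times\C$ as $(u,\sqrt{\rho/\pi}\,e^{2\pi i\theta})$, so that $\lambda=\lambda_u+\rho\,d\theta$. Choose a smooth non-increasing function $k\colon[0,\infty)\to\R$ with $k(|u|^2)=1$ for $u\in B$ and with exactly one zero, at which $k'<0$. For a large constant $C$ put
\[
\Sigma=\{\rho=Ck(|u|^2)-G_\theta(u)\}.
\]
Over $B$ we have $\rho>0$ on $\Sigma$, and elsewhere $G=0$. So the function $\rho-Ck(|u|^2)+G$ is smooth near $\Sigma$. On $\Sigma$, its derivative along $Z$ equals $C-G+dG(Z)$ over $B$ and $Ck-C|u|^2k'$ elsewhere. Both are positive for large $C$. Thus $\Sigma$ bounds a compact neighbourhood of $0$ and $Z$ points strictly outwards, so $\Sigma$ is star-shaped.

The part of $\Sigma$ over $B$ is a copy of $B\times\R/\Z$ on which $\beta=\lambda_u+(C-G)\,d\theta$. The vector field $\partial_\theta+X_\theta$ lies in $\ker d\beta$, and $\beta(\partial_\theta+X_\theta)=C-G+dG(Z)>0$. Its flow is the suspension of $f|_B$.
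\end{proof}

For a compact set $S\subset B$ with $f(S)\subset S$, let $\widehat S\subset\Sigma$ be the image of $S\times[0,1]$. It is compact and forward invariant, and it is invariant if $f(S)=S$. It contains a periodic orbit if and only if $S$ contains a periodic point.

We shall also use \emph{stabilisation}. Let $f$ be generated by a compactly supported Hamiltonian $G_\theta$ on $\R^2$, and let $B'\subset\R^{2n-4}$ be the closed unit ball (a point if $n=2$). Let $\zeta$ be a compactly supported function equal to $1$ near $B'$. Then the time-one map of $G_\theta(u)\zeta(u')$ equals $f\times\id$ on $\R^2\times B'$.

\begin{proof}[Proof of Theorem~\ref{Cthm}\textup{(i)}]
By (F1), (F2) and stabilisation, the subshift is conjugate to $f|_S$ for some $f$ as in Lemma~\ref{susp} and some compact invariant set $S$. Apply Theorem~\ref{B} to $\Lambda=\widehat S$.
\end{proof}

The next lemma is a version, along a compact set, of an extension lemma of Inaba; see \cite[Section 3.1]{CMPP}.

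\begin{lem}\label{ext}
Let $A\subset\R^{2n}\setminus0$ be a hypersurface that is transverse to $Z$ and meets each ray from $0$ at most once. Let $M\subset A$ be a submanifold, $X$ a vector field on $M$, and $\mu=\lambda|_M$. Suppose that $\mu(X)=1$ and $i_Xd\mu=0$ at all points of a compact set $\Lambda\subset M$. Then $\Lambda$ lies in a star-shaped hypersurface whose Reeb vector field equals $X$ on $\Lambda$.
\end{lem}

\begin{proof}
On a tubular neighbourhood of $M$ in $A$ define
\[
t(\exp_p\nu)=1-\omega(X_p,\nu),\qquad p\in M,\quad \nu\in T_pA,\quad \nu\perp T_pM .
\]
This function is positive near $\Lambda$. Extend it to a conical neighbourhood of $\Lambda$ by $t(cw)=c^2t(w)$. Then patch it with $|w|^2$, using a cut-off function that is constant on rays. We obtain a positive homogeneous function $t$ on $\R^{2n}\setminus0$, unchanged near $\Lambda$.

Let $p\in\Lambda$, so that $t(p)=1$. The covectors $dt$ and $-i_X\omega$ at $p$ both vanish on $T_pM$. They agree on its orthogonal complement in $T_pA$ by construction. They also agree on $Z$, since $dt(Z)=1=\lambda(X)=-\omega(X,Z)$. Hence $i_X\omega=-dt=i_V\omega$ at $p$, and $X_p=V_p$.
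\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}\textup{(ii)}]
Clearly (2) implies (1). If (1) holds, then (3) holds with $\mu=\iota^*\alpha_H$.

Assume (3), and shrink $M$ so that $\mu$ is defined on all of it. Let $n\ge2m+1$. By Whitney's theorem there is an embedding $(x_1,\dots,x_{n-1})\colon M\to\R^{n-1}$. The $dx_j$ span $T^*M$ everywhere, so $\mu=-\sum_{j<n}y_j\,dx_j$ for some smooth functions $y_j$ on $M$. Put
\[
x_n=1,\qquad y_n=-\sum_{j<n}x_jy_j .
\]
These $2n$ functions embed $M$ in the affine hyperplane $A=\{x_n=1\}\subset\R^{2n}$. The pull-back of $\lambda$ is
\[
\tfrac12\sum_{j<n}(x_j\,dy_j-y_j\,dx_j)+\tfrac12\,dy_n=-\sum_{j<n}y_j\,dx_j=\mu .
\]
By Lemma~\ref{ext}, $\Lambda$ is an invariant set of the Reeb flow of a star-shaped hypersurface, and $V=X$ on it. Theorem~\ref{B} now gives (2).
\end{proof}

To recover the theorem of \cite{AIK}, let $M$ be the Clifford torus and $A$ the round sphere containing it. Then $\mu=\frac12\sum d\theta_j$ is closed. So Lemma~\ref{ext} and Theorem~\ref{B} apply to $X/\mu(X)$ whenever $\mu(X)>0$.

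\section{A forward invariant set of full dimension}

This section proves the following statement. Its notation is independent of the rest of the paper.

\begin{prop}\label{plane}
There are a compactly supported area-preserving $C^\infty$ diffeomorphism $f$ of $\R^2$ and a compact set $S$ such that
\begin{enumerate}
\item[(i)] $f(S)\subset S$, and $S$ contains no periodic point of $f$;
\item[(ii)] there are compact sets $E_k\subset S\setminus f(S)$ with $\dim_{\mathrm H}E_k\to2$.
\end{enumerate}
\end{prop}

We first obtain dimension close to $2$ with a map close to the identity. That area-preserving maps with strong shear or split separatrices have horseshoes of dimension close to $2$ is known from the work of Duarte \cite{Du} and Gorodetski \cite{Go}. We give a direct construction of what we need.

\begin{lem}\label{shoe}
Let $D\subset\R^2$ be an open disc and let $d_0<2$. Arbitrarily $C^\infty$-close to the identity there is an area-preserving diffeomorphism $\psi$, compactly supported in $D$, with the following property. There are compact sets $E\subset S\subset D$ such that $\psi(S)\subset S\setminus E$, the set $S$ contains no periodic point, and $\dim_{\mathrm H}E>d_0$.
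\end{lem}

\begin{proof}
After conjugating by a similarity we may assume $[-1,2]^2\subset D$. We use coordinates $(u,v)$. The construction has three parameters $\delta$, $N$, $\eta$, which will be chosen in this order.

\smallskip
\emph{Step 1: an integrable flow.}
Let $r=\frac1{10}$. Choose a smooth function $a$, compactly supported in $(-1,2)$, with $a(1-u)=a(u)$ and
\[
a(u)=u\ \text{ on }[0,r],\qquad a\ge r\ \text{ on }[r,1-r],\qquad a=1\ \text{ on }[\tfrac13,\tfrac23].
\]
Let $G(u,v)=a(u)a(v)$, and let $g^s$ be the area-preserving flow of $G_v\partial_u-G_u\partial_v$.

For $0<e<r^2$, the orbit through $(\frac12,e)$ lies in $\{G=e\}$ and runs once around the inside of the unit square. Along the bottom side, for $r\le u\le1-r$, it satisfies $v=e/a(u)<r$ and $\dot u=a(u)$. The time spent there is thus independent of $e$. In the corner $[0,r]^2$ we have $G=uv$ and $\dot u=u$, so the time spent there is $\log(r^2/e)$. The other sides and corners are the same by symmetry. The orbit is therefore closed, with period
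\[
T(e)=\mathrm{const}-4\log e .
\]
On $[\frac13,\frac23]\times[0,r]$ we have $G=v$, and the vector field is $\partial_u$.

\smallskip
\emph{Step 2: the perturbation and its return map.}
Let $0<\delta<\frac1{10}$, let $N\geq2$ be an integer, and put $M=2N+1$. Consider the intervals
\[
U_i=\Bigl[\frac{i-3/4}{M},\frac{i-1/4}{M}\Bigr],\qquad i=1,\dots,M .
\]
Choose a smooth function $b$, compactly supported in $(0,1)$ and with $\int b=0$, that increases affinely from $-1$ to $1$ on each $U_i$. Its slope there is $4M$.

For small $\eta>0$ introduce coordinates $(x,y)$ by $u=\frac12+\delta x$ and $v=\eta y$, and let
\[
\Delta=\{0\le x<1,\ 1\le y\le2\}.
\]
Let $\zeta(v)$ be supported in $(-r,r)$ and equal to $1$ for $|v|\le r/2$. Put
\[
\widetilde G=-\delta\,\zeta(v)\int_0^xb ,
\]
and let $\kappa$ be the time-$\eta$ map of $\widetilde G_v\partial_u-\widetilde G_u\partial_v$. As a function of $(u,v)$, $\widetilde G$ does not depend on $\eta$. So for fixed $\delta$ and $N$ we have $\kappa\to\id$ in $C^\infty$ as $\eta\to0$. The map $\kappa$ is supported in $\{0<x<1,\ |v|<r\}$. For small $\eta$ it is given on $\Delta$ by $(x,y)\mapsto(x,y+b(x))$. Define
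\[
\psi=g^\delta\circ\kappa .
\]

Let $A_i=\{(x,y)\in U_i\times[1,2]: y+b(x)\in[1,2]\}$ and $A=\bigcup_iA_i$. Take $(x,y)\in A$ and put $y'=y+b(x)$. The point $\kappa(x,y)=(x,y')$ lies on the closed orbit of period $T(\eta y')$ from Step 1. This orbit meets $\Delta\cup\supp\kappa$ exactly in the segment $[0,1)\times\{y'\}$, which it traverses in time $\delta$. So the subsequent iterates advance by time $\delta$ along the orbit until they return to this segment. The first return of $(x,y)$ to $\Delta$ under $\psi$ is therefore
\begin{equation}\label{return}
\Psi(x,y)=\bigl(x+\tau(y')\bmod1,\ y'\bigr),\qquad \tau(y)=-T(\eta y)/\delta .
\end{equation}
The return times are bounded on $A$. The important point is that the derivative
\[
\frac{d\tau}{dy}=\frac{4}{\delta y}\in\Bigl[\frac2\delta,\frac4\delta\Bigr]\qquad(1\le y\le2)
\]
does not depend on $\eta$.

Identify $\Delta$ with the cylinder $\R/\Z\times[1,2]$, equipped with the sum of the distances in the two factors. On $A$ this distance is bi-Lipschitz equivalent to the Euclidean one. The sets $A_i$ are compact, and their mutual distances are at least $1/(2M)$. By \eqref{return}, the map $\Psi$ is Lipschitz on each $A_i$ with constant
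\[
1+4M(1+4/\delta)\le L:=20M/\delta .
\]
A point $p$ has \emph{itinerary} $(i_j)_{j\ge0}$ if $\Psi^j(p)\in A_{i_j}$ for all $j\ge0$. The points that have an itinerary form a compact set, on which the itinerary is continuous.

\smallskip
\emph{Step 3: every itinerary occurs at every height $y\in[1,2]$.}
Call the graph of a $C^1$ function $c\colon[0,1]\to[1,2]$ with $|dc/dx|\le1$ a \emph{horizontal curve}. We claim that for every horizontal curve $C$ and every $i$, the set $\Psi(C\cap A_i)$ contains a horizontal curve.

On $U_i$ the function $y'=c(x)+b(x)$ has derivative at least $4M-1>0$. It goes from a value $\le1$ to a value $\ge2$. So $C\cap A_i$ is an arc parametrised by $y'\in[1,2]$. Along this arc $x'=x+\tau(y')$ satisfies $dx'/dy'\ge2/\delta>2$. Hence the range of $x'$ contains an interval $[k,k+1]$ with $k\in\Z$. Over this interval $y'$ is a $C^1$ function of $x'$ with slope between $0$ and $\frac12$. This proves the claim.

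Now fix $y\in[1,2]$ and a sequence $(i_j)$. By induction, the nested compact sets
\[
\{x:\Psi^j(x,y)\in A_{i_j}\text{ for }0\le j\le k\},\qquad k\geq0,
\]
are non-empty. For $x$ in their intersection, $(x,y)$ has the given itinerary.

\smallskip
\emph{Step 4: the sets $E$ and $S$.}
Relabel the $M$ symbols by the set $\{*\}\cup(\{0,1\}\times\{1,\dots,N\})$. Let $\Omega_0\subset\{0,1\}^\N$ be a non-empty closed shift-invariant set without periodic points, for example a one-sided Sturmian subshift. Put $\Omega=\Omega_0\times\{1,\dots,N\}^\N$.

Let $S_0$ be the set of points with itinerary in $\Omega$. Let $E$ be the set of points whose itinerary is the symbol $*$ followed by an element of $\Omega$. These sets are compact and disjoint, and $\Psi(E\cup S_0)\subset S_0$. Put
\[
S=\bigcup_{j\ge0}\psi^j(E\cup S_0)\subset[0,1]^2 .
\]
Since the return times are bounded, finitely many terms of this union suffice. So $S$ is compact. At positive times, the $\psi$-orbit of a point of $E\cup S_0$ meets $\Delta$ only in $S_0$. Hence $\psi(S)\subset S\setminus E$. A periodic point in $S$ would give a periodic point of $\Psi$ in $S_0$, and so a periodic sequence in $\Omega_0$. Thus there is none.

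\smallskip
\emph{Step 5: the dimension of $E$.}
Fix one sequence in $\Omega_0$. Let $E'\subset E$ consist of the points whose itinerary has this sequence as its $\{0,1\}$-component. Define
\[
\Pi\colon E'\to\{1,\dots,N\}^\N\times[1,2]
\]
by recording the other component of the itinerary and the height $y$. By Step 3, $\Pi$ is onto. Give its target the product of the uniform Bernoulli measure and Lebesgue measure. This is a probability measure.

Put $s=\log N/\log L$. Let $U\subset E'$ have diameter $d$ with $0<d<1/(2M)$, and choose $k\ge0$ with
\[
L^kd<\frac1{2M}\le L^{k+1}d .
\]
By induction on $j\leq k$, the set $\Psi^j(U)$ has diameter at most $L^jd$ and lies in a single $A_i$. So $\Pi(U)$ lies in the product of a cylinder set of length $k$ and an interval of length $d$. This product has measure at most
\[
N^{-k}d=L^{-ks}d\le(2ML)^sd^{1+s}.
\]
The image of a single point has measure zero. It follows that every countable cover of $E'$ by subsets of diameters $d_j<1/(2M)$ satisfies $\sum d_j^{1+s}\ge(2ML)^{-s}$. Therefore
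\begin{equation}\label{dim}
\dim_{\mathrm H}E\ge1+\frac{\log N}{\log\bigl(20(2N+1)/\delta\bigr)} .
\end{equation}

Finally, fix an open $C^\infty$-neighbourhood of the identity. Choose $\delta$ so small that $g^\delta$ lies in it. Then choose $N$ so large that the right-hand side of \eqref{dim} exceeds $d_0$. Then choose $\eta$ so small that Step 2 applies and $\psi=g^\delta\circ\kappa$ still lies in the neighbourhood.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plane}]
Use polar coordinates $(\theta,\rho)$ on $\R^2$, with $\theta\in\R/\Z$. Choose non-degenerate compact intervals $J_k\subset(1,2)$, $k\ge1$, that converge to the point $1$, and smooth functions $b_k$ with pairwise disjoint compact supports in $(1,2)$ and $b_k=1$ on $J_k$. Let $\nu_0$ be a smooth function, compactly supported in $(0,3)$, that equals an irrational constant $c$ on $[1,2]$. Choose rational numbers $c_k$ with $\|(c_k-c)b_k\|_{C^k}\le2^{-k}$. Then $\nu=\nu_0+\sum(c_k-c)b_k$ is smooth, and
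\[
f_0(\theta,\rho)=(\theta+\nu(\rho),\rho)
\]
is a compactly supported area-preserving diffeomorphism. On the circle $\{\rho=1\}$ it is an irrational rotation. On the annulus $\{\rho\in J_k\}$ it is a rotation of some finite order $q_k$.

Choose an open disc $D_k$ in this annulus such that the discs $f_0^j(D_k)$, $0\le j<q_k$, are disjoint. Lemma~\ref{shoe} gives $\psi_k$ and $E_k\subset S_k\subset D_k$ with
\[
\|\psi_k-\id\|_{C^k}\le2^{-k},\qquad \dim_{\mathrm H}E_k>2-1/k .
\]
The map $\psi=\id+\sum(\psi_k-\id)$ is smooth. It equals $\psi_k$ on $D_k$ and the identity outside $\bigcup D_k$, so it is bijective. Its Jacobian is $1$ off the circle $\{\rho=1\}$, hence everywhere. So $\psi$ is an area-preserving diffeomorphism.

Let $f=f_0\circ\psi$. Its first return map to $D_k$ is $f^{q_k}|_{D_k}=\psi_k$. Put
\[
S=\{\rho=1\}\cup\bigcup_{k\geq1}\ \bigcup_{j=0}^{q_k-1}f^j(S_k).
\]
This set is compact, because the annuli converge to the circle. It satisfies $f(S)\subset S$. It contains no periodic point, since $f$ is an irrational rotation on the circle and $\psi_k$ has no periodic point in $S_k$. Finally, $f(S)\cap D_k=\psi_k(S_k)$ is disjoint from $E_k$.
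\end{proof}

\section{Proofs of Theorem~\ref{A} and Proposition~\ref{sharp}}

Call an admissible $H$ \emph{monotone} if $dz(R_H)\ge0$. We build four monotone aperiodic functions and stack them in the $z$-direction.

In this section, profiles are of type (1) in Lemma~\ref{small}, the interval $J=[z_0,z_1]$ is non-degenerate, and $I_0$ denotes a component of $I$. Given $\Sigma$, $P$ and an open interval $J'\subset(-1,1)$, we can arrange that the function \eqref{model} satisfies
\[
\supp(H-1)\subset\{|w|<1\}\times J'
\]
and that $\|H-1\|_{C^{0,\gamma}}$ is as small as we like. To do so, first choose $\chi$ supported in $\Sigma\times J'$, and then apply Lemma~\ref{small} with $b$ small enough.

\subsection*{Trapped sets of full dimension}
Stabilise the map of Proposition~\ref{plane} to $\R^{2n-2}$, using (F1), and replace $S$ and $E_k$ by their products with $B'$. Keeping the same names, we have $f(S)\subset S$, there is no periodic point in $S$, and
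\[
E_k\subset S\setminus f(S),\qquad \dim_{\mathrm H}E_k\to2n-2 .
\]
Here and below we use the standard equality $\dim_{\mathrm H}(E\times[0,1]^j)=\dim_{\mathrm H}E+j$.

Apply Lemma~\ref{susp} with a ball containing $S$, and let $H_1$ be given by \eqref{model} with $P=\widehat S$. By Lemma~\ref{trap}, $H_1$ is monotone and aperiodic, and every point of $\Gamma=P\times I\times J$ has bounded forward orbit.

Let $O$ be the set of points whose backward orbit satisfies $z\to-\infty$. It is open, since it consists of the points whose orbit meets a fixed open half-space below $\supp(H_1-1)$. For each $z'<z_0$, the function $dz(R_{H_1})$ is positive on $\{z\le z'\}$ and equals $1$ outside a compact set. So it has a positive lower bound there. Hence $\{z<z_0\}\subset O$.

Let $Y_k\subset P$ be the image of $E_k\times[\frac14,\frac12]$. Since $f^{-1}(E_k)\cap S=\emptyset$, the backward $V$-orbit of every point of $Y_k$ leaves $P$. Take a point of $Y_k\times I_0\times\{z_0\}$. If $z$ were constant along its backward orbit, this orbit would stay in $\Gamma$. By Lemma~\ref{trap} it would then project to a backward $V$-orbit contained in $P$, which is impossible. So the backward orbit enters $\{z<z_0\}$, and the point lies in $O$.

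Since $O$ is open and $Y_k\times I_0$ is compact, there is $\delta_k>0$ with
\[
Y_k\times I_0\times[z_0,z_0+\delta_k]\subset O\cap\Gamma\subset W^+(H_1).
\]
The set on the left has dimension $\dim_{\mathrm H}E_k+3$, which tends to $2n+1$. Thus $\dim_{\mathrm H}W^+(H_1)=2n+1$.

The reflection $\sigma(x_j,y_j,z)=(x_j,-y_j,-z)$ satisfies $\sigma^*\alst=-\alst$. Hence $R_{H\circ\sigma}=-\sigma_*R_H$ for every admissible $H$. So $H_4=H_1\circ\sigma$ is monotone and aperiodic, and $W^-(H_4)=\sigma(W^+(H_1))$ has dimension $2n+1$.

\subsection*{Large volume}
Identify $\R^{2n}$ with $\C^n$. Let $\Sigma$ be the ellipsoid defined by $t=\sum a_j|w_j|^2$, where $a_j\ge1$ and $a_1/a_2$ is irrational. Its Reeb flow rotates $w_j$ with angular speed $2a_j$. For small $\eta>0$, the set
\[
P=\{q\in\Sigma:|q_1|\ge\eta,\ |q_2|\ge\eta\}
\]
is compact and invariant, and it contains no periodic orbit.

Let $H_2$ be given by \eqref{model} with this $P$, with $J=[-1+2\eta,1-2\eta]$, and with $\chi$ supported in $\{|z|<1-\eta\}$. Take the profile from Lemma~\ref{small}(1) with $[a,b]=[\eta,1-\eta]$ and the same $\eta$. Then $H_2$ is monotone and aperiodic, $\supp(H_2-1)\subset Q$, and $P\times I\times J\subset K(H_2)$.

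In the coordinates $(q,t,z)$, Lebesgue measure is the product of a smooth measure on $\Sigma$ with $t^{n-1}dt\,dz$. So as $\eta\to0$, the volume of the interior of $P\times I\times J$ tends to that of $\{t<1,\ |z|<1\}$, uniformly in the choice of the profile. Choosing first the $a_j$ close to $1$ and then $\eta$ small, we get
\[
\vol(\Int K(H_2))>(1-\varepsilon)\vol Q .
\]

\subsection*{Entropy}
Let $n=2$. The product of a two-sided Sturmian subshift with the full $2$-shift is a subshift with positive entropy and no periodic point. By (F2) it is conjugate to $f|_S$ for some compactly supported area-preserving $f$ and some compact invariant set $S$. Use Lemma~\ref{susp}, and let $H_3$ be given by \eqref{model} with $P=\widehat S$. It is monotone and aperiodic. The flow on $K(H_3)$ contains a special flow over $f|_S$ with continuous positive roof function. By (F4) and the variational principle, it has positive topological entropy.

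Let $n\ge3$. On $\R^2\times\R^2\times\R^{2n-6}$ consider the product of the map from (F3), an irrational rotation, and the identity. Let $S$ be the product of a large closed disc, a closed round annulus about $0$, and a closed ball. The product map is generated by a Hamiltonian whose flow preserves $S$. Cutting this Hamiltonian off outside a neighbourhood of $S$ gives a map $f$ as in Lemma~\ref{susp} that agrees with the product on $S$. Then $f|_S$ has no periodic point and has positive entropy for Lebesgue measure.

Let $H_3$ be given by \eqref{model} with $P=\widehat S$. It is monotone and aperiodic. On the cross-section $\{\theta=0\}$ in Lemma~\ref{susp}, the form $(d\beta)^{n-1}$ is a constant multiple of Lebesgue measure. So by (F4), the flow of $V$ on $P$ has positive entropy for $\beta\wedge(d\beta)^{n-1}$.

The profile $F$ is constant on $I_0$. Hence the flow on $P\times I_0\times J$ is the product of a constant time change of $\varphi^s$ with the identity. On this set $H_3$ depends only on $t$. So the volume
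\[
\alpha_{H_3}\wedge(d\alpha_{H_3})^n=H_3^{-n-1}\,\alst\wedge(d\alst)^n
\]
is there the product of $\beta\wedge(d\beta)^{n-1}$ with a measure on $I_0\times J$. Thus $K(H_3)$ contains an invariant set of positive volume on which the flow has positive entropy for this volume.

\subsection*{Stacking}
Choose $H_2$ first. Then place $H_1$ in a thin slab near $z=-1$, so that $H_4$ lies in a thin slab near $z=1$. Place $H_3$ in a thin slab between those of $H_2$ and $H_4$. We obtain four disjoint open slabs $\{z\in J_i'\}$ such that $\supp(H_i-1)$ lies in $Q$ and in the $i$-th slab. We also arrange $\|H_i-1\|_{C^{0,\gamma}}<\varepsilon/4$. Put
\[
H=1+\sum_{i=1}^4(H_i-1).
\]
This function is admissible and satisfies (d). We have $R_H=R_{H_i}$ in the $i$-th slab and $R_H=\partial_z$ elsewhere, so $H$ is monotone. A periodic orbit would lie in a level of $z$, and would thus be a periodic orbit of some $R_{H_i}$. Hence $H$ is aperiodic.

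An orbit in $W^+(H_1)$ never rises above the lowest slab, since otherwise it would escape. So it is also an orbit of $R_H$, and $W^+(H_1)\subset W^+(H)$. Likewise $W^-(H_4)\subset W^-(H)$. This proves (a).

Each $K(H_i)$ lies in the $i$-th slab, so $K(H_i)\subset K(H)$. This proves (b), and (c) for $n=2$. For $n\ge3$, assertion (c) follows because metric entropy is affine in the measure and is bounded above by topological entropy. Theorem~\ref{A} is proved. \qed

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\Phi^s$ be the flow of $R_H$, and consider the Borel set $U=W^+(H)\cap\{-2\le z<-1\}$. Each orbit in $W^+(H)$ passes through $U$ during exactly one half-open time interval of length $1$. So the sets $\Phi^k(U)$, $k\in\Z$, are disjoint and cover $W^+(H)$. They all have the same measure for the invariant volume $\alpha_H\wedge(d\alpha_H)^n$. For $k\ge0$ they lie in the compact set $\{|w|\le1,\ -2\le z\le1\}$. Hence they have measure zero. The same argument applies to $W^-(H)$.

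The set $K(H)$ lies in a compact cylinder inside $Q$, so $\vol K(H)<\vol Q$.

Finally, $|Z|\le\frac12$ on $Q$. If $|H-1|+\frac12|\nabla H|<1$, then \eqref{dz} shows that $dz(R_H)$ is positive. As it equals $1$ outside a compact set, it has a positive lower bound. So every orbit is unbounded in both directions.
\end{proof}

\section{Geodesics in $\R^3$}

As in \cite{BR}, we use a metric for which concentric spheres are convex. A geodesic lamination takes the place of the irrational foliation of a torus.

\begin{proof}[Proof of Theorem~\ref{D}]
A complete finite-area hyperbolic four-punctured sphere contains a non-empty compact geodesic lamination $\mathcal L$ without closed leaves, for instance the stable lamination of a pseudo-Anosov map. Such a lamination is nowhere dense and meets each compact transverse arc in a totally disconnected set; see \cite[Chapter 8]{Th} for these standard facts. So a geodesic contained in the set $\mathcal L$ is nowhere transverse to the leaves, and is therefore a leaf. Choose a smooth metric $g$ on $S^2$ that agrees with the hyperbolic metric near $\mathcal L$.

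Let $g_\circ$ be the round metric. For a compactly supported smooth function $\zeta\colon\R\to[0,1]$ with $\zeta(0)=1$, put
\[
k_r=r^2\bigl((1-\zeta(\log r))\,g_\circ+\zeta(\log r)\,g\bigr),\qquad r>0 .
\]
Then $k_1=g$, and $k_r=r^2g_\circ$ for $r$ small or large. Moreover
\[
\partial_rk_r=r\bigl(2(1-\zeta)g_\circ+2\zeta g+\zeta'\,(g-g_\circ)\bigr).
\]
We choose $\zeta$ with $|\zeta'|$ so small that this is positive definite everywhere.

Let $F$ be a profile with $I=\{1\}$ and $F(1)=1$. Let $\chi\colon S^2\to[0,1]$ be smooth with $\chi^{-1}(1)=\mathcal L$. For $p\in S^2$ define
\[
\sigma(r,p)=(1-\chi(p))\,r+\chi(p)F(r),\qquad g_r|_p=k_{\sigma(r,p)}|_p .
\]
The metric $dr^2+g_r$ on $(0,\infty)\times S^2=\R^3\setminus0$ is Euclidean for $r$ small or large. So it extends smoothly to $\R^3$ and is complete. We have $g_1=g$. Since $\partial_r\sigma=1-\chi+\chi F'$, the tensor $\partial_rg_r$ vanishes on $\{1\}\times\mathcal L$ and is positive definite elsewhere.

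The second fundamental form of the sphere $\{r=1\}$ is, up to sign, $\frac12\partial_rg_r$. It vanishes along $\mathcal L$. So the leaves of $\{1\}\times\mathcal L$ are bounded geodesics of $\R^3$.

Conversely, away from the origin a geodesic $(r(s),p(s))$ satisfies
\[
\ddot r=\tfrac12(\partial_rg_r)(\dot p,\dot p)\ge0 .
\]
Hence $r^2$ is convex along every geodesic. This also holds near the origin, where the metric is Euclidean. So along a bounded non-constant geodesic $\R\to\R^3$, the function $r$ is a positive constant. Then $\dot p\neq0$, and the equation forces the geodesic to lie in $\{1\}\times\mathcal L$. It is then a geodesic of $g$ contained in $\mathcal L$, hence a leaf. No leaf is closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} L.~M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{AIK} T.~Arai, T.~Inaba and Y.~Kano, \emph{Reeb orbits trapped by Denjoy minimal sets}, arXiv:1405.0654.

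\bibitem{BR} V.~Bangert and N.~R\"ottgen, \emph{Isoperimetric inequalities for minimal submanifolds in Riemannian manifolds: a counterexample in higher codimension}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 455--466.

\bibitem{CMPP} R.~Cardona, E.~Miranda, D.~Peralta-Salas and F.~Presas, \emph{Universality of Euler flows and flexibility of Reeb embeddings}, arXiv:1911.01963.

\bibitem{Du} P.~Duarte, \emph{Plenty of elliptic islands for the standard family of area preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 359--409.

\bibitem{EH} Ya.~Eliashberg and H.~Hofer, \emph{A Hamiltonian characterization of the three-ball}, Differential Integral Equations \textbf{7} (1994), 1303--1324.

\bibitem{GRZ} H.~Geiges, N.~R\"ottgen and K.~Zehmisch, \emph{Trapped Reeb orbits do not imply periodic ones}, Invent. Math. \textbf{198} (2014), 211--217; arXiv:1309.4982.

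\bibitem{Go} A.~Gorodetski, \emph{On stochastic sea of the standard map}, Comm. Math. Phys. \textbf{309} (2012), 155--192.

\bibitem{HK} F.~Hahn and Y.~Katznelson, \emph{On the entropy of uniquely ergodic transformations}, Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

\bibitem{Ka} A.~Katok, \emph{Bernoulli diffeomorphisms on surfaces}, Ann. of Math. (2) \textbf{110} (1979), 529--547.

\bibitem{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Sm59} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{Sm67} S.~Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. \textbf{73} (1967), 747--817.

\bibitem{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

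\end{document}
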